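\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{remark}[para]{Remark}
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\chibar{\bar\chi}
\newcommand\tM{\widetilde M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Singular surfaces, mod $p$ homology, and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime, and let $M$ be a closed simple $3$-manifold whose fundamental group contains a surface group of genus $g\ge2$. We prove that if $\dim H_1(M;\Z_p)\ge g+3$, then some closed surface of genus at most $g$ embeds incompressibly in $M$. When $g+p$ is odd, the bound $g+2$ suffices. For all $g$ and $p$ we give examples showing that $g+1$ does not suffice. As an application, a closed orientable hyperbolic $3$-manifold of volume at most $3.08$, $3.57$ or $3.77$ has mod $p$ first homology of dimension at most $4$, $5$ or $7$ respectively.
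\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and a space or group $X$, let $\rk_pX$ denote the dimension of $H_1(X;\Z_p)$. Following \cite{ACS,CS}, we call a compact, connected, orientable $3$-manifold \emph{simple} if it is irreducible and boundary-irreducible, its fundamental group does not contain $\Z\times\Z$, and, in the closed case, its fundamental group is infinite.

Suppose that $M$ is closed and simple, and that $\pi_1(M)$ contains a genus-$g$ surface group. Agol, Culler and Shalen \cite[Theorem 8.13]{ACS} found an embedded incompressible surface of genus at most $g$ in $M$ under the assumption $\rk_2M\ge4g-1$. Culler and Shalen \cite[Theorem 1.1]{CS} weakened the assumption to $\rk_2M\ge\max(3g-1,6)$. We know of no later improvement, and of no version for odd primes. Our main result lowers the coefficient of $g$ to $1$ and applies to all primes.

\begin{theorem}\label{main}
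Let $g\ge2$ be an integer and $p$ a prime. Let $M$ be a closed simple $3$-manifold whose fundamental group contains a genus-$g$ surface group. Assume that
$$\rk_pM\ge\begin{cases}g+2&\text{if $g+p$ is odd,}\\ g+3&\text{if $g+p$ is even.}\end{cases}$$
Then there is a connected closed incompressible surface in $M$ whose genus is at most $g$.
\end{theorem}

\begin{theorem}\label{sharp}
For every $g\ge2$ and every prime $p$ there is a closed simple $3$-manifold $M$ with $\rk_pM=g+1$ such that $\pi_1(M)$ contains a genus-$g$ surface group, while $M$ has no closed incompressible surface of genus at most $g$.
\end{theorem}

Thus Theorem \ref{main} is best possible when $g+p$ is odd. The one case that we do not decide is that in which $g+p$ is even and $\rk_pM=g+2$; see Remark \ref{oldexample}. The possibility of an example with $g=2$ and $\rk_2M=5$, left open in \cite[Section 6]{CS}, is ruled out.

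The same methods give new relations between volume and homology.

\begin{theorem}\label{volume}
Let $M$ be a closed orientable hyperbolic $3$-manifold and let $p$ be any prime.
\begin{enumerate}[(1)]
\item If $\vol M\le3.08$ then $\rk_pM\le4$.
\item If $\vol M\le3.57$ then $\rk_pM\le5$.
\item If $\vol M\le3.77$ then $\rk_pM\le7$.
\end{enumerate}
\end{theorem}

For $p=2$ the earlier bounds were $\rk_2M\le4$ for volume at most $1.83\ldots$ (DeBlois and Shalen \cite{DS2}), $\rk_2M\le5$ for volume at most $3.08$ \cite[Theorem 1.2]{CS}, and $\rk_2M\le7$ and $\rk_2M\le10$ for volume at most $3.69$ and $3.77$ respectively (Guzman and Shalen \cite{GS}). For odd $p$, small bounds were known for volume at most $1.22$ \cite{ACSsurgery}. Beyond that range we know only of general linear estimates such as $\rk_pM<168.602\vol M$ \cite{GSratio}.

The proofs in \cite{ACS} and \cite{CS} produce an embedded surface at the top of a tower of two-sheeted covers, and bring it down one level at a time. Our proof is instead based on an extremal choice. By geometrization, $M$ is hyperbolic. We may assume that $g$ is the least genus of a surface subgroup and, by a theorem of Gabai, that the singular surface is null-homologous. Among all such surfaces we take one of least area, with fundamental group $H$. If the surface crosses itself, the crossing determines an element $x$ of $\pi_1(M)$, and we study the cover $N$ with fundamental group $K=\langle H,x\rangle$.

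If the lifted surface is homologically non-trivial in $N$, an argument using the Thurston norm gives a surface of genus $g$ and smaller area. If it is null-homologous and $N$ is non-compact, the outer boundary of a neighborhood of its image gives such a surface. The difficulty in this second case is to bound the genus of the outer boundary, since there may be any number of triple points. We do this with cohomology twisted by the holonomy representation. It follows that $K$ has finite index and that the surface is null-homologous in $N$, so that $\rk_pK\le g+1$. But passing to a subgroup of finite index lowers $\rk_p$ by at most $1$. This gives the bound $g+3$. The bound $g+2$ comes from a parity property of cup products, together with a descent result for two-sheeted covers when $p=2$.

Several of the ideas have antecedents. Exchanging pieces of surfaces and rounding corners is the technique of Meeks and Yau, as developed in \cite{FHS}. Lemma \ref{exchange} is a smooth analogue of properties of least weight taut normal surfaces established by Tollefson and Wang \cite{TW}. Song \cite{Song} proved, by min-max methods and with no constraint on genus, that a closed minimal hypersurface of least area is embedded. Section \ref{covers} refines an argument of Shalen and Wagreich \cite{SW}. Our examples and volume estimates follow the schemes of \cite[Sections 6--8]{CS}. Unlike \cite[Theorem 1.1]{CS}, Theorem \ref{main} depends on geometrization and on Agol's work \cite{Agol}.

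Section \ref{leastarea} collects facts about least area surfaces. The two ways of reducing area are treated in Sections \ref{nontrivial} and \ref{null}. Sections \ref{covers} and \ref{double} concern finite covers, and Theorem \ref{main} is proved in Section \ref{desing}. Theorem \ref{sharp} is proved in Section \ref{examples}, and Theorem \ref{volume} in Sections \ref{fibroids} and \ref{volumes}.

Surface groups are those of closed orientable surfaces of genus at least $2$. A closed \emph{incompressible} surface is embedded, orientable and $\pi_1$-injective, and has no sphere components. We write $\chibar=-\chi$, and for a closed surface $F$ we let $\chi_-(F)$ be the sum of $\max(\chibar,0)$ over its components. A connected subset of $M$ \emph{carries} $\pi_1(M)$ if its fundamental group maps onto $\pi_1(M)$.

\section{Least area surfaces}\label{leastarea}

In Sections \ref{leastarea}--\ref{desing}, $M=\HH^3/G$ is a closed oriented hyperbolic $3$-manifold. Spheres and tori are null-homologous in $M$ and in all its covers.

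\begin{definitions}
A \emph{singular surface} in $M$ is a $\pi_1$-injective map $f:S\to M$, where $S$ is a closed, connected, oriented surface of genus at least $2$. It is \emph{null-homologous} if $f_*[S]=0$ in $H_2(M;\Z)$. It has \emph{least area} if it minimizes area among the piecewise smooth maps in its homotopy class. We let $\gamma(M)$ denote the least genus of a singular surface in $M$.
\end{definitions}

\begin{para}\label{facts}
We shall use the following known results.
\begin{enumerate}[(1)]
\item For each $h$, the group $G$ has only finitely many conjugacy classes of genus-$h$ surface subgroups (Thurston; see \cite{Masters}).
\item Every singular surface is homotopic to one of least area, and the latter is a minimal immersion \cite{SY}, \cite[Section 1]{FHS}.
\item If $f$ has least area and $H=f_*\pi_1(S)$, then $f$ lifts to an embedding in $\HH^3/H$. So the universal cover of $S$ is identified with a properly embedded $H$-invariant plane $P\subset\HH^3$. Every disk in $P$ minimizes area among disks with the same boundary \cite[Theorem 2.1 and Sections 3, 5]{FHS}.
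\item A least area singular surface homotopic to an embedding either is an embedding or doubly covers an embedded one-sided surface. Two least area singular surfaces homotopic to disjoint embeddings have disjoint or equal images \cite[Theorems 5.1 and 6.2]{FHS}.
\end{enumerate}
By a \emph{least area plane} we mean a $G$-translate of a plane arising as in (3) from a surface in $M$ or in a finite cover of $M$. Such planes are real analytic. If two distinct ones meet at a point, then near that point one is the graph over the other of a function which, in a suitable $C^1$ coordinate $z$, has the form $\operatorname{Re}z^k$ with $k\ge1$ \cite[Lemma 1.4]{FHS}. In particular their tangencies are isolated, and their intersection is a graph with no vertices of valence $0$ or $1$.
\end{para}

The next two lemmas are standard; compare \cite{FHS}.

\begin{lemma}\label{forest}
The intersection of two distinct least area planes contains no simple closed curve, and hence has no compact component.
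\end{lemma}

\begin{proof}
Such a curve would bound a disk in each plane, and the two disks would have equal area. Substituting one for the other inside a larger disk would give an area-minimizing disk with a crease. Rounding the crease reduces area, a contradiction.
\end{proof}

\begin{lemma}\label{perturb}
Let $f$ be an immersion in $M$ of a closed surface, possibly disconnected or non-orientable, whose components are covered by least area planes. Suppose that no point has three preimages, and that the two sheets through a double point always lift to distinct planes. Then an arbitrarily small perturbation, supported near the tangencies, makes $f$ self-transverse with every double curve homotopically non-trivial in $M$.
\end{lemma}

\begin{proof}
At each of the finitely many tangencies, write one sheet as the graph of a function $u$ over the other. Replace $u$ by $u+t\beta$, where $\beta$ is a bump function equal to $1$ near the tangency and $t>0$ is small. The $2k$ rays of the zero set of $u=\operatorname{Re}z^k$ are replaced by $k$ disjoint arcs, each joining two adjacent rays. Hence a lift to $\HH^3$ of a new double curve follows a path without backtracking in the intersection of two least area planes. By Lemma \ref{forest} it cannot close up.
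\end{proof}

\begin{definition}
Let $f$, $H$ and $P$ be as in \ref{facts}(3). An element $x\in G$ is a \emph{crossing element} for $f$ if $xP\ne P$ and $xP\cap P\ne\emptyset$. Since $H$ acts cocompactly on $P$, the crossing elements lie in finitely many double cosets of $H$.
\end{definition}

\begin{para}\label{agol}
We shall also use two consequences of Agol's theorem \cite{Agol}, combined with tameness and the work of Canary, Haglund and Wise; see \cite{AFW} for an account. Let $K\le G$ be finitely generated.
\begin{enumerate}[(1)]
\item $K$ is an intersection of finite-index subgroups of $G$.
\item Either $K$ is a retract of a finite-index subgroup of $G$, or $K$ is a virtual fiber group. In the second case $K$ is the fundamental group of a closed, possibly non-orientable, surface.
\end{enumerate}
\end{para}

\section{Homologically non-trivial surfaces}\label{nontrivial}

\begin{para}\label{norm}
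The Thurston norm $\|\alpha\|$ of $\alpha\in H_2(M;\Z)$ is the least value of $\chi_-$ on embedded oriented surfaces representing $\alpha$. It is subadditive and homogeneous. For $k\ge1$, an embedded surface representing $k\alpha$ is a disjoint union of $k$ surfaces, each representing $\alpha$ \cite[Lemma 1 and Theorem 1]{Thurston}. By Gabai's theorem \cite[Corollary 6.18]{Gabai}, we have $\|f_*[F]\|\le\chi_-(F)$ for every map $f$ of a closed oriented surface $F$ into $M$.

An embedded oriented surface $F$ is \emph{taut} if it has no sphere or torus components and $\chi_-(F)=\|[F]\|$. Every class has a taut representative. The components of a taut surface are incompressible, and no non-empty union of them is null-homologous. In particular, if $M$ has a singular surface of genus $g$ which is not null-homologous, then $M$ contains an incompressible surface of genus at most $g$.

Let $a(\alpha)$ denote the infimum of the areas of taut surfaces representing $\alpha$. The splitting property above, together with the use of parallel copies, shows that
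\begin{equation}\label{homogeneous}
a(k\alpha)=k\,a(\alpha)\qquad(k\ge1).
\end{equation}
\end{para}

\begin{definitions}
A \emph{taut cycle} is a formal sum $C=\sum m_iF_i$, where the $m_i$ are positive integers, the $F_i$ are disjoint, connected, embedded, closed oriented surfaces covered by least area planes, and $\sum m_i\chi_-(F_i)=\|[C]\|$. We set $\area C=\sum m_i\area F_i$. Two taut cycles \emph{cross} if a component of one meets a component of the other without coinciding with it as a set.
\end{definitions}

\begin{lemma}\label{attained}
Every $\alpha\in H_2(M;\Z)$ is represented by a taut cycle of area $a(\alpha)$.
\end{lemma}

\begin{proof}
Take a taut surface representing $\alpha$, and replace each component by a homotopic least area map. No component is null-homologous, so by \ref{facts}(4) these maps are embeddings with disjoint or equal images. Equal images receive the same orientation, since no two components have null-homologous union. We thus obtain a taut cycle whose area is at most that of the surface. By \ref{facts}(1), the areas of the cycles obtained in this way form a finite set, so one of them is at most $a(\alpha)$. On the other hand, taking parallel copies shows that any taut cycle representing $\alpha$ has area at least $a(\alpha)$.
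\end{proof}

\begin{lemma}\label{exchange}
Let $C_1$ and $C_2$ be taut cycles such that $\|[C_1]+[C_2]\|=\|[C_1]\|+\|[C_2]\|$. Then
$$a([C_1]+[C_2])\le\area C_1+\area C_2,$$
and the inequality is strict if $C_1$ and $C_2$ cross.
\end{lemma}

\begin{proof}
A component common to the two cycles is disjoint from all the other components of both. Apply Lemma \ref{perturb} to the remaining components, and then replace multiplicities by parallel copies, pushed off to the negative side. Given $\epsilon>0$, this yields transverse taut surfaces representing $[C_1]$ and $[C_2]$, of total area less than $\area C_1+\area C_2+\epsilon$, which meet only in homotopically non-trivial curves.

Form their oriented cut-and-paste sum. None of the pieces being reassembled is a disk, so the sum has no sphere components, and $\chi_-$ is additive. After discarding tori we have a taut surface representing $[C_1]+[C_2]$. This proves the inequality.

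If the cycles cross, fix in advance a point at which two components meet transversely. Near this point, the wedge lying on the positive side of both components is not affected by the perturbation or by the parallel copies. The two faces of this wedge are joined in the cut-and-paste sum. Rounding the corner into the wedge saves an amount of area $\delta>0$ independent of $\epsilon$, so the inequality is strict.
\end{proof}

\begin{proposition}\label{reduceA}
Let $f:S\to M$ be a least area singular surface of genus $g=\gamma(M)$, with group $H$. Let $G'$ be a finite-index subgroup of $G$ containing $H$ and a crossing element $x$. Suppose that the lift of $f$ to $M'=\HH^3/G'$ represents a class $\alpha\ne0$ in $H_2(M';\Z)$. Then $\alpha$ is represented by a connected incompressible surface of genus $g$ whose area is less than $\area f$.
\end{proposition}

\begin{proof}
Every component of a taut surface in $M'$ has genus at least $g$. Together with Gabai's theorem this shows that $\|\alpha\|=2g-2$, and that every taut representative of $\alpha$ is connected and has genus $g$. So it suffices to prove that $a(\alpha)<\area f$.

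Let $\widehat H$ be the stabilizer in $G'$ of the plane $P$. The surface $P/\widehat H$ is covered by $S$, and is orientable because $\alpha\ne0$. By the minimality of $g$ we have $\widehat H=H$. By \ref{agol}(1), some finite-index subgroup of $G'$ contains $H$ and contains no crossing element. Its normal core in $G'$ defines a regular covering $\pi:\tM\to M'$, of degree $n$ say. Each plane $zP$ with $z\in G'$ projects to an embedded oriented surface in $\tM$. Let $F_1,\ldots,F_m$ be the distinct surfaces obtained. Their disjoint union is the $n$-sheeted cover of $S$ induced by $\pi$. We number them so that $F_1$ and $F_2$ are the images of $P$ and $xP$; these two are distinct and meet.

Set $\alpha_j=[F_1]+\cdots+[F_j]$. Since $\pi_*\alpha_m=n\alpha$, Gabai's theorem gives
$$n\|\alpha\|\le\|\alpha_m\|\le\sum_{i=1}^m\chi_-(F_i)=n\|\alpha\|.$$
By subadditivity, each $F_i$ is therefore a taut cycle, and $\|\alpha_j\|=\sum_{i\le j}\chi_-(F_i)$ for every $j$. Lemma \ref{exchange} gives $a(\alpha_2)<\area F_1+\area F_2$. Lemmas \ref{attained} and \ref{exchange} give $a(\alpha_{j+1})\le a(\alpha_j)+\area F_{j+1}$. Hence
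\begin{equation}\label{upstairs}
a(\alpha_m)<n\area f.
\end{equation}

Let $C$ be a taut cycle representing $\alpha_m$ with area $a(\alpha_m)$. Every deck transformation $\tau$ fixes $\alpha_m$. Since $a(2\alpha_m)=2a(\alpha_m)$, Lemma \ref{exchange} shows that $C$ and $\tau C$ do not cross. So the components of $C$ cover the components of an embedded surface in $M'$. Let $E_1,\ldots,E_l$ be the orientable components of this surface; the others contribute nothing to $\pi_*[C]$. With suitable orientations we then have $n\alpha=\pi_*[C]=\sum k_j[E_j]$, where $k_j\ge0$ and
$$\sum k_j\chi_-(E_j)\le\|\alpha_m\|=\|n\alpha\|,\qquad\sum k_j\area E_j\le\area C.$$
Taking $k_j$ parallel copies of each $E_j$ gives a taut surface. So $a(n\alpha)\le a(\alpha_m)$, and the result follows from (\ref{homogeneous}) and (\ref{upstairs}).
\end{proof}

\section{Null-homologous surfaces}\label{null}

\begin{para}\label{duality}
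We recall two consequences of Poincar\'e duality. Let $W$ be a compact oriented $3$-manifold. Let $V$ be a local system of finite-dimensional vector spaces on $W$, with an invariant non-degenerate bilinear form.
\begin{enumerate}[(1)]
\item The image of $H^1(W;V)\to H^1(\partial W;V)$ has dimension $\frac12\dim H^1(\partial W;V)$.
\item If $f:S\to W$ is a map of a closed oriented surface with $f_*[S]=0$, then the image of $f^*:H^1(W;V)\to H^1(S;V)$ has dimension at most $\frac12\dim H^1(S;V)$. Indeed, the non-degenerate cup product pairing on $H^1(S;V)$ vanishes on this image.
\end{enumerate}
In particular, if $S$ in (2) is connected and has genus $g$, then the image of $H_1(S;\Z_p)$ in $H_1(W;\Z_p)$ has dimension at most $g$.
\end{para}

For the rest of this section, fix a lift of $G$ to $\mathrm{SL}_2(\C)$; one exists by \cite{Culler}. Let $V=\C^2$ denote the resulting local system on $M$, and also its pull-back to any space mapping to $M$. The determinant is an invariant non-degenerate form on $V$. Every non-trivial element of $G$ is loxodromic, and so fixes no non-zero vector.

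Let $f:S\to M$ be a least area singular surface, with group $H$ and plane $P$. Let $K$ be a subgroup of $G$ containing $H$, and set $N=\HH^3/K$. We write $f_N:S\to N$ for the lift of $f$, and set $X=f_N(S)$. Locally $X$ is a finite union of analytic surfaces, so it is a compact polyhedron.

\begin{lemma}\label{injective}
The map $f_N^*:H^1(X;V)\to H^1(S;V)$ is injective.
\end{lemma}

\begin{proof}
Consider the compact space $D=\{(u,v)\in S\times S:f_N(u)=f_N(v)\}$, which maps to $N$. The pull-back to $D$ of the covering $\HH^3\to N$ is the disjoint union of the sets $kP\cap k'P$, indexed by pairs of cosets $kH,k'H$ in $K$. By Lemma \ref{forest}, none of these sets has a compact component. So each component of $D$ contains a loop which is homotopically non-trivial in $N$. It follows that $V$ has no non-zero flat section over $D$.

A class $\xi\in H^1(X;V)$ is represented by a flat bundle of affine spaces over $X$ with translation bundle $V$, and $\xi=0$ if and only if this bundle has a flat section. Suppose that $f_N^*\xi=0$, and let $s$ be a flat section over $S$. Then $(u,v)\mapsto s(u)-s(v)$ is a flat section of $V$ over $D$, and therefore vanishes. Since $f_N:S\to X$ is a quotient map, $s$ descends to a flat section over $X$. Hence $\xi=0$.
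\end{proof}

\begin{proposition}\label{reduceB}
Suppose that $S$ has genus $g=\gamma(M)$, that $K$ has infinite index in $G$ and contains a crossing element, and that $f_N$ is null-homologous in $N$. Then $N$ contains a connected, null-homologous incompressible surface of genus $g$ whose inclusion is homotopic to a map of area less than $\area f$.
\end{proposition}

\begin{proof}
{\bf Step 1. Construction of a submanifold $W$.}
By analyticity and compactness, there is a finite set $Z\subset X$ such that near each point of $X-Z$, the set $X$ is either a smooth disk or a union of $k\ge2$ disks which meet pairwise transversely along a common arc. Let $X^+$ be the union of $X$ with the closed balls of a small radius $\eta$ about the points of $Z$. For small $\eta$ these balls are disjoint, their boundaries are transverse to the disks and arcs, and each of them meets $X$ in a connected set. So $\pi_1(X)\to\pi_1(X^+)$ is surjective, and Lemma \ref{injective} shows that
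\begin{equation}\label{plus}
H^1(X^+;V)\to H^1(S;V)\ \text{ is injective.}
\end{equation}

Let $\Omega$ be the union of $X^+$ with the bounded components of $N-X^+$. It is compact and connected. The completion of $N-\Omega$ in its path metric is a manifold with corners. Its boundary is a closed surface $\Sigma$, and there is a natural piecewise smooth map $r:\Sigma\to X^+$. Pushing $\Sigma$ slightly into $N-\Omega$ gives the boundary of a compact connected neighborhood $W$ of $\Omega$. The inclusion of $\partial W$ is homotopic in $W$ to $r$.

Since $f_N$ is null-homologous, it bounds a compactly supported $3$-chain. The multiplicity of this chain is a locally constant function $w:N-X\to\Z$ which vanishes on the unbounded components. The chain is therefore supported in $\Omega$, and $f_N$ is null-homologous in $W$.

\smallskip
{\bf Step 2. The inequality $\chi_-(\partial W)\le2g-2$.}
Suppose that a class in $H^1(W;V)$ pulls back to zero on $S$. By (\ref{plus}) it vanishes on $X^+$, and hence on $\partial W$. So the rank of $H^1(W;V)\to H^1(\partial W;V)$ is at most that of $H^1(W;V)\to H^1(S;V)$. By \ref{duality}, this gives
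$$\dim H^1(\partial W;V)\le\dim H^1(S;V).$$
An Euler characteristic count on each component shows that the left side is at least $2\chi_-(\partial W)$. The right side equals $2(2g-2)$, because $H^0(S;V)$ and its dual $H^2(S;V)$ vanish. This proves the inequality.

\smallskip
{\bf Step 3. Some component $E$ of $\partial W$ has genus $g$ and is incompressible in $N$.}
Suppose not. By Step 2 and the minimality of $g$, no component of positive genus of $\partial W$, or of a surface obtained from $\partial W$ by compressions, is $\pi_1$-injective in $N$. By the loop theorem we can therefore compress repeatedly until only spheres remain.

Each compression either adds a $2$-handle to the submanifold or cuts it along a disk. A map of $S$ into the submanifold which is $\pi_1$-injective in $N$ meets such a disk in curves that are trivial on $S$, and can be redefined on subdisks of $S$ so as to miss it. Keeping at each stage the component that contains the image of $S$, we arrive at a compact connected submanifold $W'$ which is bounded by spheres and lies in no ball. Since $N$ is irreducible, each of these spheres bounds a ball on the side away from $W'$. Thus $N$ is compact, contradicting the hypothesis that $K$ has infinite index.

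By Step 2, the components of $\partial W$ other than $E$ are spheres and tori. So $E$ is null-homologous in $N$.

\smallskip
{\bf Step 4. The area estimate.}
Let $m$ be the index of $H$ in the stabilizer of $P$ in $K$, so that $\area f=m\area X$. Outside the balls, $r$ covers a generic point of $X$ once for each of its two sides that faces $N-\Omega$. If $m=1$, the values of $w$ on the two sides differ by $1$, so at most one side faces $N-\Omega$. Thus in all cases a generic point is covered at most $m$ times, and
$$\area r\le\area f+O(\eta^2).$$

Since $K$ contains a crossing element, some point of $X-Z$ lies on $k\ge2$ disks. Before choosing $\eta$, fix a small closed ball $B$ about this point, disjoint from $Z$. The disks cut $B$ into $2k$ wedges, each with dihedral angle less than $\pi$. Choose $\delta$ with $0<\delta<\area(X\cap B)$ such that, for each wedge, rounding the crease between its two faces saves area at least $\delta$. If the interior of some wedge lies in $N-\Omega$, this rounding is a homotopy of $r$. If none does, then $X\cap B$ contributes nothing to the area of $r$. In either case $r$ is homotopic to a map of area at most $\area f-\delta+O(\eta^2)$. For small $\eta$ this is less than $\area f$, and restricting to the component $E$ completes the proof.
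\end{proof}

\section{Homology of finite covers}\label{covers}

In this section coefficients are in $\Z_p$ unless otherwise indicated, and $r=\rk_pM$. Part (2) of the next lemma, and the argument of the proposition that follows it, are due to Shalen and Wagreich \cite{SW}.

\begin{lemma}\label{growth}
Let $\psi_1,\ldots,\psi_m\in H^1(M)$ be linearly independent, and let $G'\le G$ be the intersection of their kernels.
\begin{enumerate}[(1)]
\item If $p$ is odd and $m=1$, then $\rk_pG'\ge2\lfloor r/2\rfloor$.
\item If $p=2$ and $m=2$, then $\rk_2G'\ge2r-3$.
\item If $p=2$, $m=1$, $r$ is odd and $\psi_1^3=0$, then $\rk_2G'\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the $G$-module of $\Z_p$-valued functions on $G/G'\cong\Z_p^m$, so that $H^1(G;R)\cong H^1(G')$. Let $L\subset R$ be the submodule of affine functions. The sequence $0\to\Z_p\to L\to\Z_p^m\to0$ gives an exact sequence
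$$0\to\Z_p^m\to H^1(M)\to H^1(G;L)\to H^1(M)^m\xrightarrow{\ \mu\ }H^2(M),$$
where $\mu(a_1,\ldots,a_m)=\pm\sum\psi_ia_i$. The kernel of $H^1(G;L)\to H^1(G;R)$ has dimension at most $e=\dim(R/L)^G$. Hence
$$\rk_pG'\ge r-m+\dim\ker\mu-e.$$

In case (1) we have $e=1$, since a function on $\Z_p$ with affine first difference is a polynomial of degree at most $2$. By duality, $\ker\mu$ is the radical of the alternating form $b(a,a')=\langle\psi_1aa',[M]\rangle$ on $H^1(M)$. This radical contains $\psi_1$, and its dimension has the parity of $r$. This gives (1).

In case (2) we have $\dim R/L=1$ and $\dim\ker\mu\ge2r-r$. This gives (2).

In case (3) we have $R=L$, so it suffices to show that $b$ is degenerate. Since $M$ is orientable, all $a,a'\in H^1(M;\Z_2)$ satisfy
\begin{equation}\label{wu}
a^2a'+aa'^2=\mathrm{Sq}^1(aa')=0.
\end{equation}
Thus $b(a,a)=b(a,\psi_1)$, and $b$ is alternating on $\psi_1^\perp$. This subspace contains $\psi_1$ because $\psi_1^3=0$. If $b$ were non-degenerate, it would induce a non-degenerate alternating form on $\psi_1^\perp/\langle\psi_1\rangle$, whose dimension $r-2$ is odd. This is impossible.
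\end{proof}

\begin{proposition}\label{index}
Suppose that $r\ge3$, and let $K$ be a finite-index subgroup of $G$. Then $\rk_pK\ge r-1$. If $p$ is odd, then $\rk_pK\ge2\lfloor r/2\rfloor$.
\end{proposition}

\begin{proof}
First let $p$ be odd, and set $n=2\lfloor r/2\rfloor$. Among the subgroups $G_1$ with $K\le G_1\le G$ and $\rk_pG_1\ge n$, choose one of largest index. If $\rk_pK<n$, then some non-zero class in $H^1(G_1)$ vanishes on $K$. By Lemma \ref{growth}(1), applied to $\HH^3/G_1$, its kernel contradicts the choice of $G_1$.

For $p=2$, choose $G_1$ in the same way with $n=r$. If $\rk_2K\le r-2$, then two independent classes in $H^1(G_1)$ vanish on $K$. Since $2r-3\ge r$, Lemma \ref{growth}(2) gives a contradiction.
\end{proof}

\section{Two-sheeted covers}\label{double}

The result of this section is needed only for the case of Theorem \ref{main} in which $p=2$ and $\rk_2M=g+2$. It should be compared with \cite[Proposition 4.4]{ACS}.

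\begin{proposition}\label{descent}
Suppose that a two-sheeted cover $\tM$ of $M$ contains a connected incompressible surface of genus at most $g$, and that $M$ contains no such surface. Then $\pi_1(M)$ can be generated by $g+1$ elements.
\end{proposition}

\begin{proof}
We may assume that the surface in $\tM$ has genus exactly $g$. By \ref{facts}(4), a homotopic least area map has an embedded image $F_0$. If $F_0$ were invariant under the deck transformation, then its image in $M$, or the boundary of a regular neighborhood of that image, would be incompressible of genus at most $g$. So $F_0$ is not invariant, and Lemma \ref{perturb} applies to its projection. After perturbing, let $F$ be $F_0$ if $F_0$ is two-sided, and the boundary of a thin regular neighborhood of $F_0$ otherwise. The projection $f:F\to M$ is a self-transverse singular surface of genus $g$. It has no triple points, and its double curves are homotopically non-trivial.

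By \ref{norm}, $f$ is null-homologous. So the components of $M-f(F)$ can be colored black and white in such a way that the color changes across each sheet. None of these components carries $\pi_1(M)$. Indeed, the preimage of such a component in $\HH^3/\pi_1(F)$ would be connected, would come within a bounded distance of every point, and would miss the lift of $F$. But that lift separates $\HH^3/\pi_1(F)$ into two unbounded pieces.

Let $L_1,\ldots,L_k$ be disjoint tubular neighborhoods of the double curves. The quadrant on the positive side of both sheets is well defined all along a double curve, so $f(F)$ cuts each $\partial L_i$ into four longitudinal annuli, two of each color. Let $B_0$ be the closure of the part of the black set lying outside the $L_i$, and put
$$B_i=B_0\cup L_1\cup\cdots\cup L_i\qquad(1\le i\le k).$$
Each surface $\partial B_i$ consists of annuli together with the pieces obtained by cutting $F$ along the preimages of the double curves. No piece is a disk. So $\partial B_i$ has no sphere components, and $\chibar(\partial B_i)=2g-2$. Thus the components $Y$ of $B_i$ satisfy $\chibar(Y)\ge0$ and $\sum\chibar(Y)=g-1$.

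We claim that some component of $B_k$ carries $\pi_1(M)$. The components of $\partial B_k$ have genus at most $g$, so $\partial B_k$ can be compressed repeatedly until it consists of spheres. As $M$ is irreducible, one of the complementary regions then carries $\pi_1(M)$. After a compression, each region either lies in an old region or is obtained from one by adding a $2$-handle. Working backwards, we find that some complementary region of $\partial B_k$ carries $\pi_1(M)$. It cannot be white, so the claim follows.

Let $i$ be the least index for which a component of $B_i$ carries $\pi_1(M)$. We have seen that $i\ge1$. By \cite[Proposition 2.7]{CS}, if a compact connected submanifold $Y$ has no spheres in its boundary and does not carry $\pi_1(M)$, and if $M$ has no incompressible surface of genus at most $\chibar(Y)+1$, then the image of $\pi_1(Y)$ in $\pi_1(M)$ has rank at most $\chibar(Y)+1$. (The proof given there covers the case $\chibar(Y)=0$.) This applies to every component of $B_{i-1}$.

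The component of $B_i$ that carries $\pi_1(M)$ is obtained by attaching $L_i$, along two longitudinal annuli, either to one component $Y$ of $B_{i-1}$ or to two components $Y$ and $Y'$. In the first case $\pi_1(M)$ has rank at most $(\chibar(Y)+1)+1$. In the second it has rank at most $(\chibar(Y)+1)+(\chibar(Y')+1)$. Both numbers are at most $g+1$.
\end{proof}

\section{De-singularizing surfaces}\label{desing}

We first prove a dichotomy which involves no assumption on the size of the homology.

\begin{theorem}\label{dichotomy}
Let $M$ be a closed orientable hyperbolic $3$-manifold which has a null-homologous singular surface of genus $g=\gamma(M)$. Then either
\begin{enumerate}[(i)]
\item $M$ contains a connected separating incompressible surface of genus $g$, or
\item $\pi_1(M)$ has a finite-index subgroup $K$ such that $\rk_pK\le g+1$ for every prime $p$.
\end{enumerate}
\end{theorem}

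\begin{proof}
By \ref{facts}(1) and (2), there is a map $f:S\to M$ whose area is least among all null-homologous singular surfaces of genus $g$. Let $H$ and $P$ be its group and plane.

Suppose that $f$ has no crossing element. Then $f$ covers an embedded $\pi_1$-injective surface. If this surface is orientable, the minimality of $g$ shows that $f$ is an embedding, and its image separates because it is null-homologous. Otherwise the boundary of a regular neighborhood of $f(S)$ is connected, separating and incompressible. It is covered by $S$, and so has genus $g$. In both cases (i) holds.

Now let $x$ be a crossing element. Set $K=\langle H,x\rangle$ and $N=\HH^3/K$. We claim that the lift $f_N$ is null-homologous in $N$, and we consider the two alternatives of \ref{agol}(2).

If $K$ is the fundamental group of a closed surface, then $H$ is a proper subgroup of finite index in $K$. By the minimality of $g$ the surface is non-orientable, and $H_2(N;\Z)=0$. Suppose instead that $K$ is a retract of a finite-index subgroup $G'$, so that $H_2(K;\Z)\to H_2(G';\Z)$ is injective. If the claim failed, Proposition \ref{reduceA} would give an incompressible genus-$g$ surface in $\HH^3/G'$, homologous to the lift of $f$ and of smaller area. Its projection to $M$ would be null-homologous, contradicting the choice of $f$. This proves the claim.

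If $K$ had infinite index, Proposition \ref{reduceB} would now contradict the choice of $f$. So $K$ has finite index. By the claim and \ref{duality}, the image of $H$ in $H_1(K;\Z_p)$ has dimension at most $g$. This image and the class of $x$ span $H_1(K;\Z_p)$, so (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Perelman's geometrization theorem, $M$ is hyperbolic. If $\gamma(M)<g$ then $\rk_pM\ge\gamma(M)+3$, so we may assume that $g=\gamma(M)$. Let $f$ be a singular surface of genus $g$, with group $H$. By \ref{norm} we may assume that $f$ is null-homologous.

{\bf Case I. Either $\rk_pM\ge g+3$, or $p$ is odd, $g$ is even and $\rk_pM=g+2$.}
By Proposition \ref{index}, every finite-index subgroup $K$ has $\rk_pK\ge g+2$. So alternative (i) of Theorem \ref{dichotomy} holds. This proves the theorem for all manifolds satisfying the hypothesis of Case I.

{\bf Case II. We have $p=2$, $g$ is odd and $\rk_2M=g+2$.}
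By \ref{duality} there is a two-dimensional subspace $U\subset H^1(M;\Z_2)$ whose elements vanish on $H$. By (\ref{wu}) the map $\psi\mapsto\psi^3$ is linear, so some non-zero $\psi\in U$ has $\psi^3=0$. Let $M_1$ and $M_2$ be the covers defined by $\psi$ and by $U$, so that the maps $M_2\to M_1\to M$ are two-sheeted. Lemma \ref{growth} gives
$$\rk_2M_1\ge g+2,\qquad\rk_2M_2\ge2g+1\ge g+3.$$
Since $H\le\pi_1(M_2)$, Case I provides an incompressible surface of genus at most $g$ in $M_2$. Neither $\pi_1(M_1)$ nor $\pi_1(M)$ can be generated by $g+1$ elements. Two applications of Proposition \ref{descent} now give such a surface in $M_1$, and then in $M$.
\end{proof}

\section{Examples}\label{examples}

As in \cite[Section 6]{CS}, the examples are obtained by Dehn filling. We construct the manifold to be filled by means of the curve complex, whose distance function is denoted by $d$.

\begin{para}\label{tools}
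Let $J$ be a handlebody of genus $g\ge2$, and let $\mathcal D$ be the set of essential curves in $\partial J$ that bound disks in $J$. We need the following results.
\begin{enumerate}[(1)]
\item There is a homeomorphism $\phi$ of $\partial J$ with $d(\mathcal D,\phi^n\mathcal D)\to\infty$ as $n\to\infty$ \cite{Hempel,AS}.
\item Let $R\subset J$ be a connected, orientable, properly embedded, $\pi_1$-injective surface with non-empty boundary, which is neither a disk nor boundary-parallel. Then some component of $\partial R$ is within distance $1-\chi(R)$ of $\mathcal D$ \cite{Scharlemann}.
\item Let $Q$ be a simple manifold bounded by one torus. Let $F\subset Q$ be a connected essential surface with two boundary components, of slope $s$, which is not a fiber or a semifiber. If the intersection number of a slope $t$ with $s$ is large enough, then the fundamental group of the filled manifold $Q(t)$ contains the group of a closed orientable surface of Euler characteristic $\chi(F)$. This is due to Cooper and Long \cite{CL} and Li \cite{Li}, and is stated in this form in \cite[Theorem 6.1]{CS}.
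\end{enumerate}
\end{para}

Fix a prime $p$. Apply $\phi^n$ to a non-separating curve in $\mathcal D$, where $n$ is a large multiple of the order of $\phi$ on $H_1(\partial J;\Z_p)$. This gives a non-separating curve $c$ which is trivial in $H_1(J;\Z_p)$ and satisfies $d(c,\mathcal D)>2g+2$. Let $F$ be the complement in $\partial J$ of an open annular neighborhood of $c$, and let $Q$ be the double of $J$ along $F$. Then $\partial Q$ is a torus. Since $d(c,\mathcal D)>1$, the surface $F$ is $\pi_1$-injective and $Q$ is irreducible.

\begin{lemma}\label{Qlemma}
The manifold $Q$ is simple, its interior is hyperbolic, and $\rk_pQ=g+1$. Every connected closed incompressible surface of genus at most $g$ in $Q$ is a boundary-parallel torus.
\end{lemma}

\begin{proof}
With coefficients in $\Z_p$, the image of $H_1(F)$ in $H_1(\partial J)$ is $[c]^\perp$, which has dimension $2g-1$. The kernel of $H_1(\partial J)\to H_1(J)$ is a Lagrangian containing $[c]$, and so lies in $[c]^\perp$. Hence the image of $H_1(F)$ in $H_1(J)$ has dimension $g-1$. The Mayer--Vietoris sequence gives $\rk_pQ=2g-(g-1)=g+1$.

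Let $T\subset Q$ be a connected closed incompressible surface of genus at most $g$. Isotope it to meet $F$ in curves which are essential in both surfaces. Each piece $R$ of $T$ in either copy of $J$ has $\chi(R)\ge2-2g$, and $\partial R$ is non-empty and disjoint from $c$. By \ref{tools}(2) and the choice of $c$, all these pieces are boundary-parallel in the handlebodies. So $T$ can be isotoped into a regular neighborhood of $F\cup\partial Q$. This neighborhood is the union of $F\times[-1,1]$ and a collar on $\partial Q$, which meet in the pair of annuli $A=\partial F\times[-1,1]$.

Isotope $T$ within the neighborhood to minimize the number of components of $T\cap A$. We use the description of incompressible surfaces in products \cite[Proposition 3.1]{Waldhausen}. If $T\cap A=\emptyset$, then $T$ lies in the collar and is parallel to $\partial Q$. Otherwise $T$ meets $F\times[-1,1]$ in horizontal copies of $F$, and meets the collar in annuli parallel into its inner boundary. Since $\chi(F)=2-2g$, there is just one copy of $F$, and hence just one annulus. So $T$ is isotopic to one of the two frontier components of the neighborhood. These bound handlebodies, a contradiction.

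In particular $Q$ has no essential torus. A Seifert fibered space with one boundary torus and no essential torus has a two-generator fundamental group, whereas $\rk_pQ\ge3$. So Thurston's hyperbolization theorem applies to $Q$. (For manifolds with a torus boundary we use ``simple'' as it is used in \cite[Section 6]{CS}, allowing peripheral $\Z\times\Z$ subgroups.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The surface $F$ is essential in $Q$, and it is not a fiber since it separates. If it were a semifiber, $J$ would be an $I$-bundle with horizontal boundary $F$. An essential vertical disk would then meet $c$ in two points, giving $d(c,\mathcal D)\le2$. So \ref{tools}(3) applies.

Extend the slope $s$ of $F$ to a basis $(s,\mu)$ of $H_1(\partial Q;\Z)$, and set $M_n=Q(s+pn\mu)$. The filling slope is trivial in $H_1(Q;\Z_p)$, so $\rk_pM_n=g+1$. For large $n$, the manifold $M_n$ is hyperbolic by Thurston's Dehn filling theorem, and $\pi_1(M_n)$ contains a genus-$g$ surface group by \ref{tools}(3).

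By \cite{Hatcher}, only finitely many slopes bound essential surfaces in $Q$. So for large $n$, every closed incompressible surface in $M_n$ can be isotoped into $Q$, where it is incompressible and not boundary-parallel. By Lemma \ref{Qlemma}, each of its components has genus greater than $g$.
\end{proof}

\begin{remark}\label{oldexample}
Proposition 6.3 of \cite{CS} asserts that there is an example with $g=2$ and $\rk_2M=4$, which would make Theorem \ref{main} sharp for $g=p=2$. We do not rely on this, because its computer-assisted proof appears to contain an inconsistency. The manifold $Q$ used there is said to have $\rk_2Q=4$, and by the proof of \cite[Proposition 6.2]{CS} it is cut into two genus-$2$ handlebodies by a twice-punctured torus. The mod $2$ first homology of that surface has non-zero image in the homology of each handlebody, so the Mayer--Vietoris sequence gives $\rk_2Q\le3$.
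\end{remark}

\section{Non-fibroid surfaces}\label{fibroids}

A \emph{book of $I$-bundles} \cite[Section 2]{ACS} is a compact orientable $3$-manifold obtained by attaching $I$-bundles over surfaces, the \emph{pages}, along their vertical boundaries to $\pi_1$-injective annuli in the boundaries of solid tori. A closed incompressible surface in $M$ is a \emph{fibroid} if it cuts $M$ into books of $I$-bundles whose pages have negative Euler characteristic.

\begin{proposition}\label{nonfibroid}
Let $M$ be a closed simple $3$-manifold which has no incompressible surface of genus less than $g$. If $M$ contains a connected separating fibroid of genus $g$, then $\rk_pM\le g+2$ for every prime $p$.
\end{proposition}

\begin{proof}
We use coefficients in $\Z_p$. Let $W$ be one side of the fibroid, so that $\chibar(W)=g-1$. Let $W_0$ be obtained from $W$ by removing one page. Each component of $W_0$ is irreducible and $\pi_1$-injective in $M$, and has $0\le\chibar\le g-2$. If such a component were not a handlebody, cutting it along a maximal system of compressing disks would produce an incompressible surface of genus less than $g$. Hence $H_2(W_0)=0$.

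By excision, $H_2(W,W_0)$ is the second homology of a connected surface relative to its boundary. So $\dim H_2(W)\le1$, and
$$\rk_pW=1+\chibar(W)+\dim H_2(W)\le g+1.$$
The same holds for the other side. The image of $H_1(\partial W)$ in $H_1(W)$ has dimension $g$, so the Mayer--Vietoris sequence gives $\rk_pM\le2(g+1)-g$.
\end{proof}

\section{Volumes}\label{volumes}

A group is \emph{$k$-free} if all its subgroups of rank at most $k$ are free. The next result takes the place of \cite[Proposition 8.1]{CS}. The first paragraph of its proof is a known argument; compare \cite[Section 7]{ACCS}.

\begin{proposition}\label{kfree}
Let $k\ge3$, and let $M$ be a closed orientable hyperbolic $3$-manifold with $\rk_pM\ge k+2$ for some prime $p$. If $\pi_1(M)$ is not $k$-free, then $M$ contains either a connected incompressible surface of genus at most $k-2$, or a connected separating incompressible surface of genus $k-1$.
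\end{proposition}

\begin{proof}
By Grushko's theorem, $\pi_1(M)$ has a freely indecomposable, non-cyclic subgroup $\Gamma$ of rank at most $k$. By Proposition \ref{index}, $\Gamma$ has infinite index. Let $Y$ be an irreducible compact core of $\HH^3/\Gamma$. Its boundary is non-empty and incompressible, and $\Gamma$ has a presentation of deficiency $1+\chibar(Y)$. By a theorem of Magnus \cite{Magnus}, a $k$-generator group having a presentation of deficiency at least $k$ is free. So $\chibar(Y)\le k-2$, and $\chi_-(\partial Y)\le2k-4$.

If $\gamma(M)\le k-2$, Theorem \ref{main} gives the first alternative. Otherwise $\partial Y$ is connected and has genus $k-1=\gamma(M)$, and its projection to $M$ is null-homologous. By Proposition \ref{index}, every finite-index subgroup $K$ has $\rk_pK\ge k+1$. So Theorem \ref{dichotomy} gives the second alternative.
\end{proof}

\begin{para}\label{estimates}
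We shall use the following estimates for a closed orientable hyperbolic $3$-manifold $M$. All surfaces mentioned are connected, closed and incompressible.
\begin{enumerate}[(1)]
\item If $\pi_1(M)$ is $3$-free, then $\vol M>3.08$ \cite[Corollary 9.3]{ACS}. If it is $4$-free then $\vol M>3.57$, and if it is $5$-free then $\vol M>3.77$ \cite[Propositions 12.12 and 12.13]{GS}.
\item If $M$ contains a surface which is not a fibroid, then $\vol M>3.66$ \cite{AST}, \cite[Theorem 9.4]{ACS}.
\item If $M$ contains a surface of genus $2$ and has Heegaard genus at least $6$, then $\vol M>6.45$ \cite[Theorem 6.5]{CDS}.
\item Suppose that $M$ has Heegaard genus at least $8$, and contains either a surface of genus $2$ or $3$ or a separating surface of genus $4$. Then $\vol M>6.45$.
\end{enumerate}
To obtain (4), apply \cite[Theorem 1.4]{DS} if there is a surface of genus $2$ or $3$, and \cite[Theorem 5.8]{CDS} with $g=4$ if there is not. In both cases one gets a surface such that the manifold obtained by cutting along it either has an acylindrical component or has kishkes (guts) with $\chibar\ge2$. Either condition implies $\vol M>6.45$, by \cite{AST} and \cite{KM}, as in the proof of \cite[Theorem 6.5]{CDS}.
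\end{para}

\begin{proof}[Proof of Theorem \ref{volume}]
We prove the contrapositive of each assertion, noting that the Heegaard genus of $M$ is at least $\rk_pM$.

Suppose that $\rk_pM\ge5$. By \ref{estimates}(1) we may assume that $\pi_1(M)$ is not $3$-free. Proposition \ref{kfree} then gives a separating incompressible surface of genus $2$. By Proposition \ref{nonfibroid} it is not a fibroid, so $\vol M>3.66$. This proves (1).

Suppose that $\rk_pM\ge6$. We may assume that $\pi_1(M)$ is not $4$-free and, by \ref{estimates}(3), that $M$ has no incompressible surface of genus $2$. Proposition \ref{kfree} gives a separating incompressible surface of genus $3$. By Proposition \ref{nonfibroid} it is not a fibroid, so $\vol M>3.66$. This proves (2).

Suppose that $\rk_pM\ge8$. We may assume that $\pi_1(M)$ is not $5$-free. Proposition \ref{kfree} shows that \ref{estimates}(4) applies, so $\vol M>6.45$. This proves (3).
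\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abrams and S. Schleimer, \emph{Distances of Heegaard splittings}, Geom. Topol. 9 (2005), 95--119.

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{ACSsurgery} I. Agol, M. Culler and P. B. Shalen, \emph{Dehn surgery, homology and hyperbolic volume}, Algebr. Geom. Topol. 6 (2006), 2297--2312.

\bibitem{ACS} I. Agol, M. Culler and P. B. Shalen, \emph{Singular surfaces, mod 2 homology, and hyperbolic volume, I}, Trans. Amer. Math. Soc. 362 (2010); arXiv:math/0506396.

\bibitem{AST} I. Agol, P. A. Storm and W. P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007), 1053--1077.

\bibitem{ACCS} J. W. Anderson, R. D. Canary, M. Culler and P. B. Shalen, \emph{Free Kleinian groups and volumes of hyperbolic 3-manifolds}, J. Differential Geom. 43 (1996), 738--782.

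\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{CL} D. Cooper and D. D. Long, \emph{Some surface subgroups survive surgery}, Geom. Topol. 5 (2001), 347--367.

\bibitem{Culler} M. Culler, \emph{Lifting representations to covering groups}, Adv. Math. 59 (1986), 64--70.

\bibitem{CDS} M. Culler, J. DeBlois and P. B. Shalen, \emph{Incompressible surfaces, hyperbolic volume, Heegaard genus and homology}, Comm. Anal. Geom. 17 (2009); arXiv:0807.4718.

\bibitem{CS} M. Culler and P. B. Shalen, \emph{Singular surfaces, mod 2 homology, and hyperbolic volume, II}, arXiv:math/0701666.

\bibitem{DS} J. DeBlois and P. B. Shalen, \emph{Volume and topology of bounded and closed hyperbolic 3-manifolds}, Comm. Anal. Geom. 17 (2009); arXiv:0902.0576.

\bibitem{DS2} J. DeBlois and P. B. Shalen, \emph{Volume and topology of bounded and closed hyperbolic 3-manifolds, II}, arXiv:2403.06058.

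\bibitem{FHS} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983), 609--642.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem{GS} R. K. Guzman and P. B. Shalen, \emph{Hyperbolic volume, mod 2 homology, and $k$-freeness}, arXiv:2010.03676.

\bibitem{GSratio} R. K. Guzman and P. B. Shalen, \emph{The ratio of homology rank to hyperbolic volume, I}, arXiv:2110.14847.

\bibitem{Hatcher} A. E. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. 99 (1982), 373--377.

\bibitem{Hempel} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem{KM} S. Kojima and Y. Miyamoto, \emph{The smallest hyperbolic 3-manifolds with totally geodesic boundary}, J. Differential Geom. 34 (1991), 175--192.

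\bibitem{Li} T. Li, \emph{Immersed essential surfaces in hyperbolic 3-manifolds}, Comm. Anal. Geom. 10 (2002), 275--290.

\bibitem{Magnus} W. Magnus, \emph{\"Uber freie Faktorgruppen und freie Untergruppen gegebener Gruppen}, Monatsh. Math. Phys. 47 (1939), 307--313.

\bibitem{Masters} J. D. Masters, \emph{Counting immersed surfaces in hyperbolic 3-manifolds}, Algebr. Geom. Topol. 5 (2005), 835--864.

\bibitem{Scharlemann} M. Scharlemann, \emph{Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. 228 (2006), 325--348.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{SW} P. B. Shalen and P. Wagreich, \emph{Growth rates, $\Z_p$-homology, and volumes of hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 331 (1992), 895--917.

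\bibitem{Song} A. Song, \emph{Embeddedness of least area minimal hypersurfaces}, J. Differential Geom. 110 (2018), 345--377.

\bibitem{Thurston} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem{TW} J. L. Tollefson and N. Wang, \emph{Taut normal surfaces}, Topology 35 (1996), 55--75.

\bibitem{Waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
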